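\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\cmso}{\textsc{cmso}\xspace}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Rec}{\mathbf{Recolor}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Tr}{\mathcal T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Definable linear decompositions of optimum width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$ we construct an \mso transduction that maps a graph of linear cliquewidth at most $k$ to a linear cliquewidth decomposition of the same width $k$, in which only the order of certain commuting subwords is left open. Earlier transductions lose both the width and the linear shape. We deduce exactly when an ordinary linear decomposition can be transduced. For linear rankwidth, optimum width is attained with $O(\log k)$ parameters and quantifier rank $O(\log k)$, and no single transduction attains it for all $k$.
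\end{abstract}

\section{Introduction}

Many arguments about graphs of bounded width begin by fixing a decomposition. To carry out such an argument in monadic second-order logic (\mso), one has to define the decomposition inside the graph. Bojańczyk and Pilipczuk showed that this is possible for treewidth~\cite{BP16}, and later that the defined tree decomposition can have optimum width~\cite{BP17}.

For dense graphs, Bojańczyk, Grohe and Pilipczuk~\cite[Theorem~3.3]{BGP21} gave an \mso transduction from graphs of linear cliquewidth at most $k$ to cliquewidth decompositions of width $f(k)$, for some function $f$. Campbell et al.~\cite{CGKKO25} treated finitely representable matroids of bounded pathwidth, and Siebertz~\cite{Sie26} recently extended the theorem of~\cite{BGP21} to all graphs of bounded cliquewidth.

On a graph of linear cliquewidth $k$, the transductions of~\cite{BGP21,Sie26} return less than the graph has. The graph is built by a word with $k$ colors, while the output is a tree with $f(k)$ colors. Some loss of shape is necessary, since a word orders the vertices and \mso cannot order large edgeless graphs. Accordingly, the authors of~\cite{BGP21} asked for optimum width, and asked whether a linear output is possible when the input is suitably connected or comes with an arbitrary linear order. For tournaments, Geniet, Ghasemi and Kanté~\cite{GGK26} obtained linear outputs of bounded width, even by a first-order transduction.

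\subsection*{Our contribution.}
We show that the width need not increase at all, and that interchangeable parts, as in the edgeless graph, are the only obstacle to linearity. Our main result (Theorem~\ref{thm:main}) transduces every graph of linear cliquewidth at most $k$ into a \emph{linear scheme} of width $k$. This is a word of instructions with nested groups of unordered subwords, such that every way of ordering them is a width-$k$ linear cliquewidth decomposition of the graph. No assumption on the input is needed. It follows that ordered graphs have definable linear decompositions of optimum width (Corollary~\ref{cor:ordered}), and we characterize the classes of unordered graphs that have them (Corollary~\ref{cor:classes}). This answers both questions on linear outputs.

The proof does not use the theorems of~\cite{BGP21,Sie26}, nor Simon's factorization theorem, on which they rest. Its first half (Theorem~\ref{thm:rank}) treats linear rankwidth by a recursion on minimum cuts. This already gives optimum width, and it needs only $O(\log k)$ parameters and quantifier rank $O(\log k)$. The dependence on $k$ cannot be removed, even for ordered trees (Theorem~\ref{thm:lower}). The second half rearranges an optimum linear cliquewidth decomposition until it can be guessed on the tree produced by the first. Here we follow the dealternation method of~\cite{BP17}, which goes back to Bodlaender and Kloks~\cite{BK96} and was adapted to rankwidth in~\cite{KS24}. The additional work lies in counting colors and in handling nodes with many unordered children.

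\section{Preliminaries}

\subsection*{Graphs and linear cliquewidth.}
Graphs are finite, simple, undirected and nonempty. We write $V$ for the vertex set, $N(v)$ for the neighborhood of $v$, and $[k]=\{1,\ldots,k\}$. As in~\cite{BGP21}, a \emph{width-$k$ linear cliquewidth decomposition} is a word of instructions, executed from left to right starting with no vertices. The instruction $\Add_{i,X}$ creates a vertex of color $i\in[k]$ adjacent to the existing vertices with colors in $X\subseteq[k]$. The instruction $\Rec_\phi$ applies $\phi\colon[k]\to[k]$ to all colors. The \emph{linear cliquewidth} of a graph is the least width of a word that builds it.

Vertices $u,v\in P$ are \emph{$P$-twins} if $N(u)\setminus P=N(v)\setminus P$. They remain twins when $P$ grows. We write $\nu(P)$ for the number of classes of $P$-twins.

\subsection*{Cut-rank.}
The \emph{cut-rank} $\rho(X)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V\setminus X$. It is symmetric and submodular, vanishes on $\emptyset$, and changes by at most one when a vertex is added~\cite{OS06}. In particular $\rho(X\setminus Y)\leq\rho(X)+\rho(Y)$. The \emph{rank} of a linear order on $V$ is the largest cut-rank of a prefix, and the \emph{linear rankwidth} is the least rank of an order. It is at most the linear cliquewidth, because $\rho(P)\leq\nu(P)$.

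\begin{lem}\label{lem:equality}
Let $W\subseteq W'$ and let $A$ be disjoint from $W'$. Then
\[\rho(W\cup A)-\rho(W)\geq\rho(W'\cup A)-\rho(W').\]
If equality holds for $A$, then it holds for every subset of $A$.
\end{lem}
\begin{proof}
By submodularity, $\rho(W\cup A')-\rho(W'\cup A')$ is nondecreasing in $A'\subseteq A$.
\end{proof}

Borrowing a term from~\cite{OSW04}, we call a partition of $V$ into nonempty parts an \emph{$r$-anemone} if every union of parts has cut-rank at most $r$. Statements of the following kind are known, see e.g.~\cite{BO24}.

\begin{lem}[Coloring Lemma]
For every $r$ there is $d$ such that every $r$-anemone admits a coloring $\chi\colon V\to[d]$ and a symmetric relation on $[d]$ for which vertices from different parts are adjacent exactly when their colors are related.
\end{lem}
\begin{proof}
Let $A$ be the adjacency matrix. Take a largest nonsingular submatrix $A[S,T]$, possibly empty, such that no part meets both $S$ and $T$. Then $|S|=|T|\leq r$. Call the parts meeting $S\cup T$ special. If $u,v$ lie in different parts that are not special, then $A[S\cup\{u\},T\cup\{v\}]$ is singular, so $A[u,v]=A[u,T]A[S,T]^{-1}A[S,v]$. For a special part $Y$, each of $Y$ and $V\setminus Y$ has at most $2^r$ twin classes, and these determine the edges leaving $Y$. Let $\chi(u)$ record the neighbors of $u$ in $S\cup T$ and, for each special $Y$, the side and the twin class of $u$.
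\end{proof}

\subsection*{MSO transductions.}
A graph is encoded by its adjacency relation, and \cmso is \mso with modulo counting. We use transductions in the sense of~\cite{CE12,BGP21}. A transduction guesses a fixed number of vertex sets, its \emph{parameters}, and tests a sentence. It then defines the output by formulas, inside a fixed number of copies of the input. Its \emph{quantifier rank} is the largest quantifier rank of these formulas. Transductions are closed under composition and finite union, and formulas about the output translate back to formulas about the input and the parameters. Whenever an output element stands for a vertex, we require it to be a copy of that vertex.

\section{Main results}

\subsection*{Statement of the main result.}
Our outputs resemble the PQ-trees of Booth and Lueker~\cite{BL76}. A \emph{scheme} is a rooted tree in which every inner node is \emph{serial} or \emph{parallel}, and the children of each serial node are linearly ordered. Ordering also the children of each parallel node, in any way, gives a left-to-right order of the leaves. We call this order a \emph{reading}.

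\begin{defi}[Linear scheme]
A \emph{width-$k$ linear scheme} of a graph $G$ is a scheme whose leaves carry instructions over $[k]$, where the $\Add$ leaves are identified with the vertices of $G$, and every reading builds $G$ under this identification. Each child of a parallel node is required to have an $\Add$ leaf in its subtree.
\end{defi}

For example, an edgeless graph has a width-$1$ linear scheme consisting of one parallel node above leaves labeled $\Add_{1,\emptyset}$. A scheme is encoded by its child relation, its sibling order and its labels.

\begin{thm}\label{thm:main}
For every $k$ there is an \mso transduction whose outputs on a graph $G$ are width-$k$ linear schemes of $G$, and which has an output whenever $G$ has linear cliquewidth at most $k$.
\end{thm}

Domains of transductions are definable. Hence one can also select the least $j\leq k$ for which the $j$-th transduction has an output, and obtain width exactly equal to the linear cliquewidth of $G$.

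\subsection*{Size of the transduction.}
A \emph{vertex scheme} of $G$ is a scheme with leaf set $V$. Its \emph{rank} is the largest rank of a reading.

\begin{thm}[Rank Theorem]\label{thm:rank}
For every $k\geq1$ there is an \mso transduction whose outputs on a graph $G$ are vertex schemes of rank at most $k$, and which has an output whenever $G$ has linear rankwidth at most $k$. It uses three copies of the input, $O(\log k)$ parameters and quantifier rank $O(\log k)$.
\end{thm}

\begin{thm}\label{thm:lower}
No single \cmso transduction has, on every tree with an arbitrary linear order on its vertices, an output that is a vertex scheme of rank equal to the linear rankwidth of the tree.
\end{thm}

\subsection*{Linear outputs.}
An order on the input induces an order on its copies, and thus selects a reading of the output scheme. So Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:ordered}
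For every $k$ there is an \mso transduction that maps each graph of linear cliquewidth at most $k$, given with an arbitrary linear order, to a linear cliquewidth decomposition of optimum width.
\end{cor}

For unordered graphs we get a characterization. The implication from (b) to (c) below is of the same kind as the necessary condition for orderability of Blumensath and Courcelle~\cite{BC14}.

\begin{cor}\label{cor:classes}
For a class $\mathcal C$ of graphs of linear cliquewidth at most $k$, the following are equivalent.
\begin{enumerate}
\item[(a)] Some \mso transduction maps each graph in $\mathcal C$ to a linear cliquewidth decomposition of optimum width.
\item[(b)] Some \mso formula defines, with suitable parameters, a linear order on each graph in $\mathcal C$.
\item[(c)] The $2k$-anemones of graphs in $\mathcal C$ have a bounded number of parts.
\end{enumerate}
\end{cor}
\begin{proof}
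Clearly (a) implies (b). Suppose $\psi(x,y)$ witnesses (b) and has quantifier rank $q$. Color a $2k$-anemone by the parameters and by the Coloring Lemma. If there are sufficiently many parts, then there are vertices $u,v$ in different parts $Y,Y'$ such that the colored graphs $(G[Y],u)$ and $(G[Y'],v)$ satisfy the same formulas of quantifier rank $q$. Edges between parts depend only on colors, so composing Ehrenfeucht--Fra\"iss\'e strategies gives $\psi(u,v)\Leftrightarrow\psi(v,u)$. This is impossible, so (c) holds.

Assume (c). At a parallel node of a width-$k$ linear scheme, the vertices below any set of children form an interval of some reading, so they have cut-rank at most $2k$. The children, together with the remaining vertices if there are any, thus give a $2k$-anemone. Hence their number is bounded, and their order can be guessed with boundedly many parameters. This proves (a).
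\end{proof}

\section{The proof strategy}

In this section we derive Theorem~\ref{thm:main} from the Rank Theorem and from a combinatorial statement, the Normal Form Lemma. These are proved, independently of each other, in Sections~\ref{sec:rank} and~\ref{sec:normal}.

\subsection*{Layouts.}
In a rooted tree with leaf set $V$, let $X_t$ be the set of leaves below a node $t$. The tree is an \emph{$r$-layout} if every union of sets $X_s$ over siblings $s$ has cut-rank at most $r$. For an inner node $t$, the \emph{parts at $t$} are the sets $X_s$ of its children and, if nonempty, the set $V\setminus X_t$. They form an $r$-anemone.

A vertex scheme of rank at most $k$ becomes a $2k$-layout when the children of each serial node are joined one at a time, from left to right, by binary nodes. Indeed, every union of siblings is then an interval of a reading. This change is an \mso transduction.

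Let us note that the theorem of~\cite{BGP21} already follows at this point. One builds $G[X_t]$ bottom-up, colored by its twin classes. The Coloring Lemma, whose coloring can be taken constant on the twin classes of each child, provides the join at $t$. The labels of this expression can be guessed and verified.

\subsection*{Feasible orders.}
For $v\notin P$, let $\varepsilon(P,v)=0$ if $v$ has a $(P\cup\{v\})$-twin in $P$, and let $\varepsilon(P,v)=1$ otherwise. Put
\[\cost(P,v)=\nu(P)+\varepsilon(P,v).\]
A linear order $\sigma$ on $V$ is \emph{feasible} if $\cost(P,v)\leq k$ whenever $P$ is the set of vertices preceding $v$. In that case $\nu\leq k$ on all prefixes.

A width-$k$ decomposition adds the vertices in a feasible order, because vertices of equal color are twins. Conversely, a feasible order has a \emph{standard word} of width $k$, which keeps the color classes equal to the twin classes. It adds $v$ with the color of a twin if there is one, and with an unused color otherwise. It then applies one recoloring, which gives each twin class the color of its earliest vertex.

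A \emph{block} of a set $Y$ is a maximal interval of $\sigma$ contained in $Y$. The next notion describes intervals whose subwords commute.

\begin{defi}[Run]
Let $B_1,\ldots,B_m$, with $m\geq2$, be consecutive intervals of $\sigma$, and let $L$ be the prefix preceding them. They form a \emph{run} if
\begin{enumerate}
\item[(R1)] every $v\in B_i$ has an $(L\cup B_i)$-twin $\ell(v)\in L$; and
\item[(R2)] $\nu(L\cup B_1\cup\dots\cup B_m)=\nu(L)$.
\end{enumerate}
\end{defi}

\begin{lem}[Normal Form Lemma]
For all $k,r$ there is $K$ with the following property. If $G$ has linear cliquewidth at most $k$ and $T$ is an $r$-layout of $G$, then there is a feasible order such that:
\begin{enumerate}
\item[(1)] every set $X_t$ has at most $K$ blocks;
\item[(2)] for every inner node $t$, the ordered list of all blocks of the sets $X_s$, for children $s$ of $t$, can be cut into at most $K$ \emph{segments}, each being a single block or a run of blocks of pairwise distinct children.
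\end{enumerate}
\end{lem}

\subsection*{Applying the Normal Form Lemma.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the Rank Theorem to transduce a $2k$-layout $T$, keeping the edges of $G$. Let $\sigma$ be given by the Normal Form Lemma. We first describe a linear scheme and then show how to transduce it.

\emph{The scheme.} Take the runs from item (2), over all nodes of $T$. A run at a node in the subtree of $s$ lies within one block of $X_s$. Hence these runs and their blocks are pairwise nested or disjoint. Create a serial root, a parallel node for each run, and below it a serial node for each of its blocks. Arrange the nodes by inclusion, putting a block above a run when they are equal as sets. The leaves are the instructions of the standard word, two for each vertex, and serial nodes are ordered by $\sigma$.

Consider a run with preceding prefix $L$. By (R1), every twin class at the end of a block meets $L$. By (R2), no two classes of $L$ merge during the run. So the standard word preserves the colors of $L$ throughout the run, and the same nonempty set of colors is in use at all block boundaries. Let $e\colon[k]\to[k]$ fix these colors and map all others to one of them. Give each block of the run an additional first leaf and last leaf, both labeled $\Rec_e$. They have no effect in the reading $\sigma$.

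Let $\Gamma(P)$ be the colored graph built by the standard word on a prefix $P$. We show by induction that if a node has vertex set $I$, preceded in $\sigma$ by $L$, then each of its readings transforms $\Gamma(L)$ into $\Gamma(L\cup I)$. Only parallel nodes need an argument. Let $w_i$ be a reading of the block $B_i$. By induction, when applied to $\Gamma(L\cup B_1\cup\dots\cup B_{i-1})$ it has the following effects:
\begin{itemize}
\item it leaves the colors of $L$ as they were;
\item it creates the correct edges inside $B_i$ and between $B_i$ and $L$;
\item it gives every $v\in B_i$ the color of $\ell(v)$.
\end{itemize}
None of them depends on which other vertices are present. Execute $w_1,\ldots,w_m$ in any order. After $w_j$, a vertex $v\in B_j$ is treated exactly like $\ell(v)$. Thus a vertex $x$ of a block executed later becomes adjacent to $v$ if and only if $x\ell(v)$ is an edge of $G$. By (R1), this holds if and only if $xv$ is an edge of $G$. The final colors are also correct, which completes the induction.

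We have obtained a width-$k$ linear scheme. It is moreover \emph{tidy}, by which we mean that all readings of a node compose to the same recoloring, and that at a parallel node this recoloring is idempotent and shared by all children. Indeed, the recolorings in any reading of a block compose to $e\circ\phi\circ e=e$, since the inner part $\phi$ fixes the image of $e$.

\emph{The transduction.} Number the blocks and the segments at each node of $T$ in the order $\sigma$. At every non-root node $s$, guess a table that gives, for the $i$-th block of $X_s$, the numbers of the block and of the segment of the parent that contain it. There are boundedly many tables. Composing them along a path of $T$, a formula can tell which block and which segment of a node contain a given vertex.

A segment is a run when it meets two children. So the nodes of the scheme can be placed in boundedly many copies of $T$, and their vertex sets and the child relation are definable. Let $u,v$ be vertices below different children of a serial node. At their least common ancestor in $T$ they lie in different segments, as otherwise a parallel node would separate them. Comparing the segment numbers gives the sibling order. The instructions are guessed.

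It remains to reject wrong guesses. The shape of a scheme and the correspondence between $\Add$ leaves and vertices are checked directly. Tidiness is checked by guessing the recoloring of each node. Now let $u,v$ be $\Add$ leaves of a tidy scheme such that $u$ can precede $v$. The colors that $u$ may have when $v$ is added are computed by a nondeterministic finite automaton walking along the path from $u$ to $v$. At a serial node it applies the recolorings of the intervening children. At a parallel node the intervening children, which can be any set of children off the path, contribute their common idempotent or nothing. Hence \mso can verify that all readings produce the correct adjacency between $u$ and $v$.
\end{proof}

\section{Proof of the Rank Theorem}\label{sec:rank}

We decompose an interval of an optimum order along its cuts of minimum rank. Removing the first and last vertex of an indecomposable piece raises the minimum, and this can happen only $k$ times. The tools are the lattice of minimum cuts~\cite{PQ80} and uncrossing, as used for linked decompositions~\cite{GGW02}.

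\subsection{Frames}

A \emph{frame} of \emph{height} $h$ is a pair $(L,X)$ of disjoint vertex sets, with $X\neq\emptyset$, such that
\[h=\rho(L)=\rho(L\cup X)\leq\rho(L\cup Z)\qquad\text{for all }Z\subseteq X.\]
It is \emph{good} if $X$ has a \emph{witnessing order}, in which $\rho(L\cup Z)\leq k$ for every prefix $Z$. If $G$ has linear rankwidth at most $k$, then $(\emptyset,V)$ is a good frame.

Call $Z\subseteq X$ \emph{tight} if $\rho(L\cup Z)=h$. By submodularity, tight sets are closed under union and intersection. Write $u\preceq v$ if every tight set containing $v$ contains $u$. The tight sets are then exactly the downward closed sets of this quasi-order. Its equivalence classes, which it partially orders, are called \emph{atoms}.

\begin{lem}\label{lem:restrict}
If $D\subsetneq D'$ are tight in a good frame $(L,X)$, then $(L\cup D,D'\setminus D)$ is a good frame of the same height, and its quasi-order is the restriction of $\preceq$.
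\end{lem}
\begin{proof}
Only goodness needs an argument. Since $D$ and $D'$ minimize the submodular function $f(Z)=\rho(L\cup Z)$, we have $f((Z\cup D)\cap D')\leq f(Z\cup D)\leq f(Z)$. So the restriction of a witnessing order is a witnessing order.
\end{proof}

The next lemma will bound the depth of the recursion at a fixed height.

\begin{lem}[Antichain Lemma]
In a frame of height $h$, let $A_1,\ldots,A_n$ be pairwise incomparable atoms. Let $E_1,\ldots,E_n$ be atoms such that $A_s\prec E_s$, and $E_s$ is incomparable with $A_t$ for all $t<s$. Then $n\leq2h$. The same holds with the order reversed.
\end{lem}
\begin{proof}
Let $A=A_1\cup\dots\cup A_n$. For $s\in[n+1]$, let $U_s$ be the downward closure of $A\cup E_s\cup\dots\cup E_n$, and let $W_s=L\cup(U_s\setminus A)$. Then $W_{s+1}\subseteq W_s$ and $\rho(W_s\cup A)=h$. The set $U_{n+1}\setminus A$ is downward closed, so $\rho(W_{n+1})=h$ and hence $\rho(A)\leq2h$.

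Lemma~\ref{lem:equality} gives $\rho(W_s)\geq\rho(W_{s+1})$. In case of equality it also gives $\rho(W_s\cup A')=\rho(W_{s+1}\cup A')$ for $A'=A_{s+1}\cup\dots\cup A_n$. The right side equals $h$, because $A_1,\ldots,A_s$ are maximal atoms of $U_{s+1}$. The left side exceeds $h$, because that set contains $E_s$ but not $A_s$. So all the inequalities are strict, and
\[h+n\leq\rho(W_1)\leq\rho(W_1\cup A)+\rho(A)\leq3h.\]
For the reversed statement use the frame $(V\setminus(L\cup X),X)$, whose tight sets are the complements in $X$ of the original ones.
\end{proof}

\subsection{The recursion}

To a good frame $(L,X)$ of height $h$ we assign a scheme with leaf set $X$.

Suppose first that there are at least two atoms and that they are pairwise incomparable. Then the root is parallel, and we recurse on $(L,Y)$ for each atom $Y$. These frames are good by Lemma~\ref{lem:restrict}.

Otherwise the root is serial. Choose an inclusion-maximal chain of atoms $B_1\prec\dots\prec B_m$, with $m\geq2$ unless $X$ is a single atom. Let $D_i$ be the downward closure of $B_i$; thus $D_1=B_1$. Define the \emph{gaps}
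\[C_i=D_{i+1}\setminus(D_i\cup B_{i+1})\quad\text{for }i<m,\qquad C_m=X\setminus D_m.\]
By Lemma~\ref{lem:restrict}, the frame $(L\cup(D_i\setminus B_i),B_i)$ is good and has one atom. Let $a_i$ and $b_i$ be the first and last vertex of a witnessing order for it. We say that $a_i,b_i$ are \emph{marked} at this node, and we call $B_i^\circ=B_i\setminus\{a_i,b_i\}$ a \emph{core}. The children of the root are
\[a_1,\ B_1^\circ,\ b_1,\ C_1,\ \ldots,\ a_m,\ B_m^\circ,\ b_m,\ C_m,\]
where empty sets are omitted and $b_i$ is omitted if it equals $a_i$. Marked vertices are leaves. For a core or gap $Y$ we recurse on $(L',Y)$, where $L'$ is the union of $L$ and all earlier children.

For a gap this is a good frame of height $h$, by Lemma~\ref{lem:restrict}. For a core it is a good frame of height $h+1$. Indeed, adding a nonempty proper subset of $B_i$ to $L\cup(D_i\setminus B_i)$ gives cut-rank at least $h+1$. Equality holds for $\{a_i\}$ and $B_i\setminus\{b_i\}$, since one vertex changes the cut-rank by at most one.

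\begin{lem}
Every reading of the scheme of $(L,X)$ is a witnessing order.
\end{lem}
\begin{proof}
We use induction. At a serial node, prefixes ending inside a core or gap are covered by the induction hypothesis. Prefixes ending between children give cut-rank $h$, or $h+1$ when they split some $B_i$. In the latter case $h+1\leq k$, as the frame of $B_i$ is good.

At a parallel node a prefix has the form $U\cup Z$, where $U$ is a union of atoms and $Z$ is a prefix of a reading of another atom $Y$. The sets $\emptyset,Y,U,U\cup Y$ are tight, so Lemma~\ref{lem:equality} gives $\rho(L\cup U\cup Z)=\rho(L\cup Z)\leq k$.
\end{proof}

\begin{lem}\label{lem:depth}
The scheme has depth at most $(k+1)(4k+2)$.
\end{lem}
\begin{proof}
Consider consecutive steps from a node into one of its gaps. All quasi-orders involved are restrictions of the first one. To the $s$-th step, entering $C_i$ say, assign the atom $A_s=B_i$. No atom of $C_i$ is below $B_i$, by the definition of $C_i$. None is above $B_i$, by maximality of the chain. So $A_s$ is incomparable with all atoms appearing in later steps.

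If $i<m$, put $E_s=B_{i+1}$. By the Antichain Lemma there are at most $2k$ such steps. If $i=m$, then $m\geq2$ because the gap is nonempty, and we put $E_s=B_{m-1}$. By the reversed lemma there are at most $2k$ such steps.

Thus at most $4k$ gap steps occur in a row. After a step from a parallel node the frame has a single atom, so the next step enters a core or a leaf. Finally, a path enters at most $k$ cores, since each raises the height.
\end{proof}

\subsection{Defining the scheme}

\begin{proof}[Proof of the Rank Theorem]
For $i\leq k$, the property $|Y|=i$ has a formula of quantifier rank $O(\log k)$, obtained by recursively splitting $Y$ in half. Hence so does the parity of a set of size at most $k$. Now $\rho(Z)\leq i$ says that there is $S\subseteq Z$ with $|S|\leq i$ such that for every $u\in Z$ some $S'\subseteq S$ satisfies
\[\forall w\notin Z\quad\bigl(w\in N(u)\iff|N(w)\cap S'|\text{ is odd}\bigr).\]
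So the tight sets, the quasi-order and the atoms of a good frame are definable from $L$ and $X$ with quantifier rank $O(\log k)$.

Consider the scheme of $(\emptyset,V)$. Every vertex is marked at exactly one node; call the depth of that node its \emph{stamp}. By Lemma~\ref{lem:depth}, stamps can be stored in binary using $O(\log k)$ parameters, and they are compared without quantifiers. Two further parameters contain all vertices $a_i$ and all vertices $b_i$.

The vertices marked at a serial node $(L,X)$ are the vertices of least stamp in $X$. They determine the chain, and with it the children and their order. The children of a parallel node are its atoms. Therefore the relation ``$(L',X')$ is a child of $(L,X)$'' has a formula of quantifier rank $O(\log k)$. As in Savitch's theorem~\cite{Sav70}, reachability in at most $2^{j+1}$ steps is expressed from reachability in at most $2^j$ steps by quantifying over one intermediate pair of sets. By Lemma~\ref{lem:depth}, the family of all frames of the scheme is thus definable with quantifier rank $O(\log k)$.

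The leaves form the first copy of $V$. A serial node is represented by the second copy of its vertex $a_1$. A parallel node has only serial children, and is represented by the third copy of the vertex $a_1$ of one of them, selected by one more parameter.

Finally we test that the result is a vertex scheme of rank at most $k$. A set $P$ is a prefix of a reading exactly when two conditions hold: each node has at most one child meeting both $P$ and $V\setminus P$; and whenever a child of a serial node meets $P$, all earlier children are contained in $P$. So this test also has quantifier rank $O(\log k)$.
\end{proof}

\section{Proof of the Normal Form Lemma}\label{sec:normal}

For an order on $V$, consider the shortest closed walk in $T$ that starts at the root and visits the leaves in this order. Fix a feasible order $\sigma$ for which this walk is as short as possible. We show that it has both required properties. Throughout, ``bounded'' means bounded in terms of $k$ and $r$.

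\subsection{Exchanging intervals}

Let $Z$ be an interval of $\sigma$ with preceding prefix $L$, and put $\delta(Z)=\nu(L\cup Z)-\nu(L)$. Call $Z$ \emph{additive} for a partition of $V$ if, over all sets $P$ with $L\subseteq P\subseteq L\cup Z$:
\begin{itemize}
\item $\nu(P)=\beta+\sum_Y\alpha_Y(P\cap Y)$, for a constant $\beta$ and functions $\alpha_Y$ indexed by the parts;
\item for $v\in Z\setminus P$ in a part $Y$, the value $\varepsilon(P,v)$ depends only on $v$ and $P\cap Y$.
\end{itemize}

\begin{lem}[Exchange Lemma]
Let $Y=X_s$ for a non-root node $s$, and let $Z$ be additive for a partition having $Y$ as a part. Let $B,B'\subseteq Z$ be successive blocks of $Y$, and let $W$ be the interval between them. Then $\delta(B)\geq0$ implies $\delta(W)>0$, and $\delta(W)\geq0$ implies $\delta(B')>0$.
\end{lem}
\begin{proof}
Suppose $\delta(B)\geq0\geq\delta(W)$, and swap $B$ with $W$. By additivity, the cost of each vertex of $W$ changes by $-\delta(B)$, and that of each vertex of $B$ by $\delta(W)$. All other costs are unchanged, so the new order is feasible. Likewise, if $\delta(W)\geq0\geq\delta(B')$, we may swap $W$ with $B'$.

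Let $t$ be the parent of $s$. The walk of $\sigma$ passes through $t$ just before and just after visiting each of $B,W,B'$. So it contains three consecutive closed walks at $t$, which visit these intervals. Permuting them gives a walk of the same length for the new order. In it $B'$ directly follows $B$, and the detour from $s$ to $t$ and back can be removed. This contradicts the choice of $\sigma$.
\end{proof}

\subsection{Bounding the number of blocks}

Fix a non-root node $s$, and let $Y_1=X_s$ and $Y_2=V\setminus X_s$. The families
\[\Tr_i=\{N(w)\cap Y_i: w\in Y_{3-i}\}\]
have at most $2^r$ members each. For $P\subseteq V$ write $Q_i=Y_i\setminus P$. The \emph{status} of $P$ consists of the following relations, for $i=1,2$:
\begin{itemize}
\item the equivalence $\approx_i$ on $\Tr_i$ of having equal intersections with $Q_i$;
\item the set $R_i$ of pairs $(S_1,S_2)\in\Tr_1\times\Tr_2$ such that some $u\in P\cap Y_i$ satisfies $N(u)\cap Y_{3-i}=S_{3-i}$ and $N(u)\cap Q_i=S_i\cap Q_i$.
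\end{itemize}
All four relations grow with $P$. Hence the status changes at a bounded number of vertices of $\sigma$.

\begin{clm}
An interval $Z$ whose preceding prefix $L$ has the same status as $L\cup Z$ is additive for $\{Y_1,Y_2\}$.
\end{clm}
\begin{proof}
All sets $P$ between $L$ and $L\cup Z$ have this status. Two vertices of $P\cap Y_1$ are $P$-twins exactly when their neighborhoods agree on $Q_1$ and their neighborhoods in $Y_2$ are $\approx_2$-equivalent. So the number of twin classes meeting $Y_1$ depends only on $P\cap Y_1$, and symmetrically for $Y_2$. The classes meeting both sides correspond bijectively to the pairs in $R_1\cap R_2$, taken modulo $\approx_1$ and $\approx_2$. Their number is constant, so $\nu$ has the required form.

Let $v\in P\cap Y_1$. Whether $v$ has another $P$-twin in $Y_1$ depends only on $v$ and $P\cap Y_1$, as we have seen. It has one in $Y_2$ exactly when $N(v)\cap Q_1=S_1\cap Q_1$ for some $S_1$ with $(S_1,N(v)\cap Y_2)\in R_2$. This also depends only on $v$ and $P\cap Y_1$. By symmetry, the condition on $\varepsilon$ follows.
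\end{proof}

In such an interval, list the values of $\delta$ on the blocks of $Y_1$ and on the intervals between them. By the Exchange Lemma, all values after the first nonnegative one are positive. Since $0\leq\nu\leq k$ on prefixes, the list has at most $2k+1$ entries. Every block of $Y_1$ lies in a maximal interval of constant status or contains a vertex where the status changes. This proves item~(1).

\subsection{Finding the runs}

Fix an inner node $t$. In this subsection, parts are the parts at $t$, and blocks are their blocks. By item~(1), every part has a bounded number of blocks. We will discard a bounded number of blocks so that the remaining ones form runs.

Let $\chi\colon V\to[d]$ be given by the Coloring Lemma, and let $M_c$ be the set of vertices whose color is related to $c$. Thus $N(u)$ agrees with $M_{\chi(u)}$ outside the part of $u$. Call $u\in P$ \emph{clean at $P$} if $N(u)\setminus P=M_{\chi(u)}\setminus P$. A clean vertex stays clean when $P$ grows, and clean vertices of equal color are twins.

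For each color, declare \emph{exceptional} the three parts whose last vertex of that color comes latest in $\sigma$, or all parts containing the color if there are fewer than three. Declare $V\setminus X_t$ exceptional too. Discard all blocks of exceptional parts. Discard also the at most $d$ blocks during which the set of colors of clean vertices grows. What remains is a bounded number of maximal intervals.

Fix one of them, $Z$, with preceding prefix $L$. Call a part \emph{active} if it meets $Z$. The exceptional parts guarantee the following.
\begin{quote}
$(\ast)$ If $x\notin L$ lies in an active part, then outside any two given parts there is a vertex $x'\notin L\cup Z$ with $\chi(x')=\chi(x)$.
\end{quote}
For $L\subseteq P\subseteq L\cup Z$, call $u\in P$ \emph{private at $P$} if it lies in an active part and is not clean at $P$. Otherwise call it \emph{shared at $P$}.

\begin{clm}\label{cl:shared}
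Every vertex shared at $P$ has a $P$-twin in $L$. The interval $Z$ is additive for the parts at $t$, where $\alpha_Y$ counts the twin classes of private vertices of $Y$.
\end{clm}
\begin{proof}
We first show that all $P$-twins of a private vertex $u\in Y$ are private and lie in $Y$. Suppose that a twin $w$ is shared or lies outside $Y$. For $x\in Y\setminus P$, take $x'$ from $(\ast)$ outside $Y$ and outside the part of $w$. The vertex $w$ is clean or lies outside $Y$, and in either case it does not distinguish $x$ from $x'$. Hence neither does $u$, and
\[x\in N(u)\iff x'\in N(u)\iff x'\in M_{\chi(u)}\iff x\in M_{\chi(u)}.\]
So $u$ is clean, a contradiction.

Next, two shared vertices are $P$-twins as soon as their neighborhoods agree outside $L\cup Z$. Indeed, neither distinguishes $x\in Z\setminus P$ from a vertex $x'$ given by $(\ast)$ outside their two parts. Moreover, every vertex shared at $P$ has a $P$-twin that is shared at $L$. In an inactive part this is the vertex itself. For a clean vertex it is a vertex of the same color that is clean at $L$, which exists by the choice of $Z$. Vertices shared at $L$ remain shared, so the number $\beta$ of classes of shared vertices does not depend on $P$.

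Again by $(\ast)$, two vertices of $P$ in an active part $Y$ are $P$-twins exactly when their neighborhoods agree on $Y\setminus P$ and outside $L\cup Z\cup Y$. This depends only on $P\cap Y$, and so does being clean. We obtain the formula for $\nu$. Finally, a newly added vertex of $Y$ has a twin in $L$ if it is shared, and can have twins only in $Y$ if it is private. This gives the condition on $\varepsilon$.
\end{proof}

Call an active part \emph{neutral} if it has no private vertex at $L$ and none at $L\cup Z$. Since $\nu\leq k$ on these two prefixes, at most $2k$ active parts are not neutral. Discard their blocks in $Z$.

Let $Y$ be neutral. On its blocks in $Z$, the values of $\delta$ are the increments of $\alpha_Y$. They sum to zero, and the first is nonnegative because $\alpha_Y$ starts at zero. By the Exchange Lemma, all later ones are positive. Hence $Y$ has exactly one block $B$ in $Z$, and $\delta(B)=0$. Since $(L\cup B)\cap Y=(L\cup Z)\cap Y$, all vertices of $B$ are shared at $L\cup B$. By Claim~\ref{cl:shared} they have $(L\cup B)$-twins in $L$.

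Thus any two or more consecutive remaining blocks in $Z$ belong to distinct children of $t$ and form a run. Condition (R1) holds because twins remain twins when the prefix grows, and (R2) holds because $\delta$ vanishes on each block. In total we have discarded a bounded number of blocks. Item~(2) follows, and the proofs of the Normal Form Lemma and of Theorem~\ref{thm:main} are complete.

\section{Proof of the lower bound}

We now prove Theorem~\ref{thm:lower}. We construct trees whose optimum orders have to sort many subtrees by width. The pattern comes from the analysis of the pathwidth of trees in~\cite{EST94}. In a forest, $\rho(X)$ is the largest size of a matching of edges leaving $X$, because a forest has at most one perfect matching.

Trees have unbounded linear rankwidth~\cite{AK15}, and deleting a leaf lowers it by at most one. So for each $i\geq1$ there is a tree $H_i$ of linear rankwidth exactly $i$. Fix an optimum order of it. Let $Q_i$ consist of two copies $A_i,A_i'$ of $H_i$ and a vertex $c_i$ adjacent to their last vertices. Let $G_k$ consist of $Q_1,\ldots,Q_k$ and a root adjacent to $c_1,\ldots,c_k$; thus $G_0$ is a single vertex. Listing $A_k$, then $c_k$, then $G_{k-1}$ recursively, and then $A_k'$ in reverse gives an order of rank $k$. So $G_k$ has linear rankwidth $k$.

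\begin{clm}
In every order of $G_k$ of rank at most $k$, the first vertices of $Q_k,\ldots,Q_1$ appear in this sequence.
\end{clm}
\begin{proof}
Some prefix $P$ cuts a matching of size $k$ in $A_k$. It cannot also split the connected graph $G_k-A_k$. Let $P'$ be such a prefix for $A_k'$, and assume by symmetry that $P\subseteq P'$. As $P'$ misses a vertex of $A_k'$, the set $P$ avoids $G_k-A_k$. As $P$ meets $A_k$, the set $P'$ contains $G_k-A_k'$. Hence $G_{k-1}$ lies in $P'\setminus P$, after the first vertex of $Q_k$. Every prefix between $P$ and $P'$ cuts an edge of $Q_k$, so the induced order on $G_{k-1}$ has rank at most $k-1$. The claim follows by induction.
\end{proof}

Suppose that a transduction as in Theorem~\ref{thm:lower} exists. Translate back the formula saying that some prefix of a reading meets $X$ and avoids $Y$. We get a fixed \cmso formula $\psi(X,Y)$ such that, for every $k$ and every input order on $G_k$, some choice of parameters makes $\psi(Q_i,Q_j)$ equivalent to $i>j$.

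For a permutation $\pi$ of $[k]$, let the input order list the root and then $Q_{\pi(1)},\ldots,Q_{\pi(k)}$. View each $Q_i$ as a structure with its order, its parameters and the distinguished vertex $c_i$. Take its type for the quantifier rank and the moduli of $\psi$. By compositionality, the truth of $\psi(Q_{\pi(a)},Q_{\pi(b)})$ depends only on $a$, $b$, the parameters at the root, and the sequence of these $k$ types. So the parameters at the root and this sequence determine $\pi$. They take at most $C^{k+1}$ values for a constant $C$, which is less than $k!$ for large $k$. This contradiction proves Theorem~\ref{thm:lower}.

\section{Conclusions}

Linear cliquewidth decompositions of optimum width can be defined in \mso, up to the order of commuting subwords. This result concerns linear width only. It does not subsume the theorem of Siebertz, which covers more graphs but gives neither optimum width nor a linear shape.

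Section~\ref{sec:rank} uses only the listed properties of $\rho$ and the formulas for $\rho(X)\leq i$. The connectivity function of a matroid has the same properties. It is at most $i$ on $X$ exactly when the union of a basis of $X$ and a basis of its complement can be made independent by deleting at most $i$ elements. So the Rank Theorem also holds for the pathwidth of arbitrary matroids given by their independence predicate, without the representability assumed in~\cite{CGKKO25}.

Two questions about size remain open. We do not know whether the bound $O(\log k)$ in the Rank Theorem is best possible, as Theorem~\ref{thm:lower} only excludes a constant. We also do not know whether a single transduction can serve all $k$ when the output is allowed to have rank $f(k)$ for some function $f$.

\begin{thebibliography}{CGKKO25}

\bibitem[AK15]{AK15} I.~Adler and M.~M. Kant\'e. Linear rank-width and linear clique-width of trees. \emph{Theor. Comput. Sci.}, 589:87--98, 2015.

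\bibitem[BC14]{BC14} A.~Blumensath and B.~Courcelle. Monadic second-order definable graph orderings. \emph{Log. Methods Comput. Sci.}, 10(1), 2014.

\bibitem[BGP21]{BGP21} M.~Boja\'nczyk, M.~Grohe, and M.~Pilipczuk. Definable decompositions for graphs of bounded linear cliquewidth. \emph{Log. Methods Comput. Sci.}, 17(1), 2021. arXiv:1803.05937.

\bibitem[BK96]{BK96} H.~L. Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms}, 21(2):358--402, 1996.

\bibitem[BL76]{BL76} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.}, 13(3):335--379, 1976.

\bibitem[BO24]{BO24} M.~Boja\'nczyk and P.~Ohlmann. Rank-decreasing transductions. In \emph{LICS 2024}.

\bibitem[BP16]{BP16} M.~Boja\'nczyk and M.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{LICS 2016}, pages 407--416.

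\bibitem[BP17]{BP17} M.~Boja\'nczyk and M.~Pilipczuk. Optimizing tree decompositions in MSO. In \emph{STACS 2017}, pages 15:1--15:13.

\bibitem[CE12]{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem[CGKKO25]{CGKKO25} R.~Campbell, B.~Guillon, M.~M. Kant\'e, E.~J. Kim, and S.~Oum. Recognisability equals definability for finitely representable matroids of bounded path-width. In \emph{LICS 2025}.

\bibitem[EST94]{EST94} J.~A. Ellis, I.~H. Sudborough, and J.~S. Turner. The vertex separation and search number of a graph. \emph{Inf. Comput.}, 113(1):50--79, 1994.

\bibitem[GGK26]{GGK26} C.~Geniet, F.~Ghasemi, and M.~M. Kant\'e. Transducing linear decompositions of tournaments. arXiv:2601.02999, 2026.

\bibitem[GGW02]{GGW02} J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Comb. Theory, Ser. B}, 84(2):270--290, 2002.

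\bibitem[KS24]{KS24} T.~Korhonen and M.~Soko{\l}owski. Almost-linear time parameterized algorithm for rankwidth via fully dynamic rankwidth. In \emph{STOC 2024}.

\bibitem[OS06]{OS06} S.~Oum and P.~D. Seymour. Approximating clique-width and branch-width. \emph{J. Comb. Theory, Ser. B}, 96(4):514--528, 2006.

\bibitem[OSW04]{OSW04} J.~Oxley, C.~Semple, and G.~Whittle. The structure of the 3-separations of 3-connected matroids. \emph{J. Comb. Theory, Ser. B}, 92(2):257--293, 2004.

\bibitem[PQ80]{PQ80} J.-C. Picard and M.~Queyranne. On the structure of all minimum cuts in a network and applications. \emph{Math. Programming Study}, 13:8--16, 1980.

\bibitem[Sav70]{Sav70} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.}, 4(2):177--192, 1970.

\bibitem[Sie26]{Sie26} S.~Siebertz. Definable decompositions for graphs of bounded cliquewidth. arXiv:2611.36387, 2026.

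\end{thebibliography}

\end{document}
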